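\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\MPC}{\mathrm{MPC}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{\scshape The comparative statics of persuasion:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Curello and Sinander showed that a sender responds to every coarse increase in the convexity of her payoff by providing more information, whatever the prior, exactly when that payoff has the `crater property'. I give a short and elementary proof of this theorem. It needs neither strong duality nor a description of optimal signals, and it treats all priors alike. For sufficiency, one finds the point at which the informativeness ranking fails by the most, and pools probability onto it. For necessity, three states are enough.
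\end{abstract}

\section{Introduction}

A sender whose payoff $u$ depends on the posterior mean solves a linear programme: she maximises $\int u \dd F$ over the mean-preserving contractions $F$ of a prior $F_0$. If $u$ is replaced by a more convex payoff $v$, will she reveal more? The main result of \citet[Theorem~2]{CS}, henceforth CS, settles this question. The answer is `yes' for every prior and every coarsely more convex $v$ if and only if $u$ has a geometric property, the \emph{crater property.}

The hard half is sufficiency, which CS prove in the dual. They invoke a strong-duality theorem. They then build a dual solution of a special shape, by solving the case of a convex--concave--convex payoff and an atomless prior, passing to the limit in the prior, and gluing such solutions together. Finally, they compare it with a dual solution for $v$, in a case analysis which keeps track of atoms and ties.\footnote{See their appendix~A.3. Their §4.3 gives a shorter argument under the extra assumptions that $v$ also has the crater property and that $F_0$ is atomless with convex support. It too uses duality, together with a uniqueness theorem of \citet{DK}. I know of no other proof.}

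In this paper, I give a proof which omits all of these steps. Suppose that $G$ is optimal for $u$, that $H$ is optimal for $v$, and that $G$ is not less informative than $H$. Let $y$ be a point at which $\int_0^y (G-H)$ is largest. Near $y$, the sender with payoff $v$ could spread probability but declines to do so, and this forces the tangent to $u$ at $y$ to lie above $u$ on an interval around $y$. The crater property ensures that $G$ has mass in such an interval on both sides of $y$. Pooling that mass onto $y$ cannot hurt the sender with payoff $u$. So the ranking can fail only because of indifference, and a tie-break completes the proof.

The argument asks only that $v$ be continuous, where CS assume it to be regular. I also prove the converse, by an explicit example with three states. Apart from the usual characterisation of mean-preserving contractions and weak compactness, everything is proved from scratch.

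\subsection{Relation to the persuasion literature}

The model is that of \citet{KG}. The theorem and all of the notions in its statement are due to CS; earlier special cases appear in \citet{KMZ} and \citet{Yoder}. I borrow three further ideas from CS. The points that I call `barriers' are close relatives of the points at which they glue dual solutions (in the proof of their Lemma~7). They too use coarse convexity by playing a chord of $u$ against a line lying above $v$. And my counter-example is a stripped-down version of theirs: it has the same kinked price function and the same kind of payoff shift.

Working with integrated CDFs follows \citet{GK} and \citet{Kolotilin}. The intervals on which the feasibility constraint is slack are the `irreducible components' of \citet{BJ}, and perturbing a distribution inside such an interval is a familiar device \citep{KMS,ABSY}. When $v=u$, Lemma~\ref{lem:spread} below is a primal form of the complementary-slackness condition of \citet{DM}, whose elementary verification inequality I use in the counter-example. The strong-duality theorem \citep{DM,DizdarKovac} plays no role. What is new is the comparison of two optima in Lemmata~\ref{lem:sides} and~\ref{lem:pool}.

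\subsection{Relation to the comparative-statics literature}

The classical way to compare two optima is to show that their meet and their join are also optimal \citep{Topkis,MS}. CS show that the supermodularity-type hypotheses behind this method fail in persuasion, save in trivial cases. The argument here asks for less: when two optima are not ranked, it suffices to find \emph{one} harmless downward step from the first.

\subsection{Roadmap}

The model is set out in §\ref{sec:model}. The theorem is stated and proved in §\ref{sec:incr}. The appendix adapts the sufficiency proof to payoffs with affine segments.

\section{The persuasion model}
\label{sec:model}

A \emph{distribution} is a CDF on $[0,1]$, identified with its probability measure. For a distribution $F$, let
\[
  C_F(x) := \int_0^x F = \int (x-\xi)^+ F(\mathrm{d}\xi) .
\]
The function $C_F$ is continuous and convex, and is affine on any open interval that misses $\supp(F)$.

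Call $F$ \emph{less informative} than $G$, written $F \preceq G$, iff $\int \psi \dd F \le \int \psi \dd G$ for every continuous convex $\psi : [0,1] \to \R$. Equivalently, $C_F \le C_G$ with equality at $1$ \citep[§3.A]{SS}. Given a prior $F_0$, the \emph{feasible} distributions are the members of $\MPC(F_0) := \{F : F \preceq F_0\}$. This set is compact in the topology of weak convergence. So for any continuous payoff $f : [0,1] \to \R$, the set
\[
  M(f) := \argmax_{F \in \MPC(F_0)} \int f \dd F
\]
is non-empty and compact. I abbreviate $C_{F_0}$ to $C_0$.

Sets of optima are compared in the weak set order. Thus $M(u)$ is \emph{lower} than $M(v)$ iff each member of $M(u)$ is less informative than some member of $M(v)$, and each member of $M(v)$ is more informative than some member of $M(u)$.

The \emph{chord} of $f$ over $[s,t]$ is the affine function that agrees with $f$ at $s$ and at $t$.

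\begin{definition}
A payoff $v$ is \emph{coarsely more convex} than $u$ iff the following holds for all $s<t$ in $[0,1]$. If $u$ lies weakly below its chord over $[s,t]$ throughout $[s,t]$, then $v$ lies weakly below its own chord throughout $[s,t]$, and strictly below it wherever $u$ is strictly below.
\end{definition}

This relation is reflexive and transitive, and it holds whenever $v-u$ is convex.

\section{`Increasing' comparative statics}
\label{sec:incr}

\subsection{Regularity}

\begin{definition}
A payoff $u : [0,1] \to \R$ is \emph{regular} iff it is continuous, its derivative on $(0,1)$ exists and is continuous and bounded, and there is a finite partition of $[0,1]$ into intervals of strict convexity and intervals of strict concavity of $u$.
\end{definition}

Let $u$ be regular. Then $u'$ extends continuously to $[0,1]$, and $[0,1]$ is the union of finitely many closed proper intervals, overlapping only at their endpoints, on which $u'$ is alternately strictly decreasing and strictly increasing. Call the former \emph{hills} and the latter \emph{valleys.} A valley is \emph{inner} iff it has a hill on each side.

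Write $T_x(\xi) := u(x) + u'(x)(\xi-x)$ for the tangent to $u$ at $x$. I use two simple facts.
\begin{enumerate}[label=(T\arabic*)]
\item If $x$ belongs to a hill (a valley), then $T_x > u$ ($T_x < u$) on the rest of that hill (valley).
\item If $m$ lies to the right (left) of a hill, then $x \mapsto T_x(m)$ is continuous and strictly decreasing (increasing) on that hill.\footnote{For $x<x'$ in the hill, $T_x - T_{x'}$ has positive slope, and by (T1) it is negative at $x$ and positive at $x'$.}
\end{enumerate}

\subsection{The crater property}

\begin{definition}
A regular $u$ has the \emph{crater property} iff, whenever $x<\alpha<\beta<w$ in $[0,1]$ and $u$ is concave on $[x,\alpha]$, convex on $[\alpha,\beta]$ and concave on $[\beta,w]$, the lines $T_x$ and $T_w$ cross at a point $(X,Y)$ with $X \in [0,1]$ and $Y \le u(X)$.
\end{definition}

\begin{theorem}[Curello and Sinander]
\label{thm}
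Let $u$ be regular. If $u$ has the crater property, then for every prior $F_0$ and every continuous $v$ that is coarsely more convex than $u$,
\begin{equation}
  M(u) \quad \text{is lower than} \quad M(v). \tag{$\star$}\label{eq:mcs}
\end{equation}
If $u$ lacks the crater property, then \eqref{eq:mcs} fails for some prior $F_0$ and some regular $v$ that is coarsely more convex than $u$.
\end{theorem}

This is Theorem~2 of CS, except that their first part has `regular $v$' in place of `continuous $v$'.

It helps to restate the crater property. Consider an inner valley $[\alpha,\beta]$, with adjoining hills $[\kappa,\alpha]$ and $[\beta,\lambda]$.
\begin{itemize}[label=--]
\item A \emph{bridge} is a triple $(x,m,w) \in (\kappa,\alpha) \times (\alpha,\beta) \times (\beta,\lambda)$ such that $T_x(m) = T_w(m) > u(m)$ and $u'(x) < u'(w)$.
\item A \emph{barrier} is a point $m \in (\alpha,\beta)$ such that $T_\kappa(m) \le u(m)$ and $T_\lambda(m) \le u(m)$.
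\end{itemize}
By (T2), if $m$ is a barrier, then
\begin{equation}
  T_x(m) < u(m) \quad \text{for every $x$ interior to either adjoining hill.} \label{eq:barrier}
\end{equation}

\begin{lemma}
\label{lem:crater}
For a regular $u$, the following are equivalent: (i)~$u$ has the crater property; (ii)~no inner valley has a bridge; (iii)~every inner valley has a barrier.
\end{lemma}

\begin{proof}
A bridge violates the crater property, so (i) implies (ii).

To show that (ii) implies (iii), suppose that an inner valley $[\alpha,\beta]$ has no barrier. The open sets $\{T_\kappa > u\}$ and $\{T_\lambda > u\}$ contain $\alpha$ and $\beta$ respectively, and they cover $[\alpha,\beta]$. By connectedness, they share a point $m \in (\alpha,\beta)$. Let $\ell$ be the chord of $u$ over $[\alpha,\beta]$, and choose $h$ with
\[
  u(m) < h < \min\{ T_\kappa(m), T_\lambda(m), \ell(m) \} .
\]
Since $T_\alpha(m)$ and $T_\beta(m)$ are below $u(m)$, the intermediate value theorem gives $x \in (\kappa,\alpha)$ and $w \in (\beta,\lambda)$ with $T_x(m) = h = T_w(m)$. Both of these tangents are below $\ell$ at $m$, while $T_x$ is above $\ell$ at $\alpha$ and $T_w$ is above $\ell$ at $\beta$. Hence $u'(x) < \ell' < u'(w)$, and $(x,m,w)$ is a bridge.

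To show that (iii) implies (i), take $x<\alpha<\beta<w$ as in the definition of the crater property. Then $[\alpha,\beta]$ is an inner valley, $x \in [\kappa,\alpha)$ and $w \in (\beta,\lambda]$. Let $m$ be a barrier. The function $u-T_x$ is convex on $[\alpha,\beta]$, negative at $\alpha$, and non-negative at $m$ by (T2), so it is positive on $(m,\beta]$. Likewise, $u-T_w$ is negative at $\beta$, non-negative at $m$ and positive on $[\alpha,m)$. Thus $T_x-T_w$ is positive at $\alpha$ and negative at $\beta$, so the tangents cross at some $X \in (\alpha,\beta)$. We have $T_x(X) \le u(X)$ if $X \ge m$, and $T_w(X) \le u(X)$ if $X \le m$.
\end{proof}

\subsection{Proof of the converse (necessity) part}

The example has three states. The middle one is pooled downward under $u$ and upward under $v$.

\begin{proof}
Let $u$ lack the crater property. By Lemma~\ref{lem:crater}, some inner valley has a bridge $(x,m,w)$. Since $T_\beta(m) < u(m) < T_w(m)$, there is a $z \in (\beta,w)$ with $T_z(m) = u(m)$.

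As $\kappa<x<m<z<w$, there is a prior $F_0$ with support $\{\kappa,m,w\}$ whose mean conditional on $\{\kappa,m\}$ is $x$ and whose mean conditional on $\{m,w\}$ is $z$. Let $G$ pool $\kappa$ with $m$ and reveal $w$. Let $H$ reveal $\kappa$ and pool $m$ with $w$. Both are feasible, with supports $\{x,w\}$ and $\{\kappa,z\}$ respectively. Since $w>z$, the test function $\xi \mapsto (\xi-z)^+$ shows that $G \not\preceq H$. So it suffices to show that $M(u) = \{G\}$, and that $H \in M(v)$ for a suitable $v$.

The convex function $p := \max\{T_x,T_w\}$ equals $T_x$ to the left of $m$ and $T_w$ to the right. It strictly exceeds $u$ on $[\kappa,\lambda] \setminus \{x,w\}$: on the two hills by (T1), at $m$ by the definition of a bridge, and hence on $[\alpha,m]$ and $[m,\beta]$ by convexity of $u$. Every feasible $F$ is concentrated on $[\kappa,\lambda]$, so
\begin{equation}
  \int u \dd F \le \int p \dd F \le \int p \dd F_0 = \int p \dd G = \int u \dd G , \label{eq:verify}
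\end{equation}
where the first equality holds because $p$ is affine on the interval that $G$ pools. The first inequality is strict unless $F$ is concentrated on $\{x,w\}$, in which case $F=G$ since their means agree. Thus $M(u) = \{G\}$.

Let $V(\xi)$ be the total variation of $u'$ on $[\xi,m]$ if $\xi \le m$, and zero otherwise. As $u'$ is continuous and piecewise monotone, $V$ is finite, continuous and decreasing. Define
\[
  v(\xi) := u(\xi) + 2\int_\xi^1 V .
\]
Then $v=u$ on $[m,1]$, and $v' = u'-2V$ is continuous and is strictly increasing on $[0,m]$. So $v$ is regular. It is coarsely more convex than $u$ because $v-u$ is convex.

Let $q$ equal $v$ on $[0,m]$ and $T_z$ on $[m,1]$. The line $T_z$ meets $u$ at $m$ and exceeds it at $\beta$, and $u$ is convex on $[m,\beta]$. Hence $u'(z) > u'(m) = v'(m)$, so $q$ is convex, and $T_z \ge u$ on $[m,\beta]$. With (T1), this gives $q \ge v$ on $[\kappa,\lambda]$. Moreover, $q=v$ on $\supp(H)$, and $q$ is affine on the interval that $H$ pools. So \eqref{eq:verify} holds with $(v,q,H)$ in place of $(u,p,G)$, and $H \in M(v)$.
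\end{proof}

\begin{remark}
The prior can instead be taken to be atomless with convex support, as in CS. Choose $c \in (\alpha,m)$ with $T_w(c) > u(c)$, and define $z$, $v$ and $q$ with $c$ in place of $m$. Replace the three atoms by atomless components with supports $[\kappa,c]$, $[c,m]$ and $[m,\lambda]$, the first having mean below $x$ and the last having mean $w$. Weight them so that the first two together have mean $x$ and the last two together have mean $z$. Let $G$ pool the first two, and separately pool the third; let $H$ reveal the first and pool the last two. The verification is unchanged.
\end{remark}

\subsection{Proof of the first (sufficiency) part}

Throughout this subsection, $F_0$ is any prior, $u$ is regular and has the crater property, and $v$ is continuous and coarsely more convex than $u$. Note that $v=u$ is allowed.

The first lemma says that where spreading is feasible, it must be unprofitable. It does not use the crater property.

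\begin{lemma}
\label{lem:spread}
Let $H \in M(v)$. Suppose that $a<y<b$ in $[0,1]$, that $y \in \supp(H)$, and that $C_H < C_0$ on $(a,b)$. Then
\begin{enumerate}[label=(\alph*)]
\item whenever $a \le s<y<t \le b$, $v$ is weakly above its chord over $[s,t]$ at $y$, and
\item $T_y \ge u$ on $[a,b]$, and $y$ is interior to a hill.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (a) fails. By continuity, it fails for some $s,t \in (a,b)$, and $v$ is strictly below its chord over $[s,t]$ on a neighbourhood $N \subseteq (s,t)$ of $y$. This $N$ has positive mass under $H$. Move a fraction $\varepsilon$ of that mass to $\{s,t\}$, preserving its mean. Doing so strictly raises $\int v \dd H$. It leaves $C_H$ unchanged outside $[s,t]$, and raises it by at most $\varepsilon$ on $[s,t]$, where $C_0-C_H$ is bounded away from zero. So the move is feasible for small $\varepsilon>0$, contradicting $H \in M(v)$.

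Next, (a) also holds with $u$ in place of $v$. For suppose that $u(y) < \ell(y)$, where $\ell$ is the chord of $u$ over $[s,t]$. Let $(s',t') \subseteq (s,t)$ be the largest open interval around $y$ on which $u<\ell$. Then $\ell$ is also the chord of $u$ over $[s',t']$. Since $v$ is coarsely more convex, it is strictly below its chord over $[s',t']$ at $y$, contrary to (a). Therefore
\[
  \frac{u(t)-u(y)}{t-y} \le \frac{u(y)-u(s)}{y-s}
  \quad \text{whenever } a \le s<y<t \le b .
\]
Letting $s \uparrow y$ gives $u(t) \le T_y(t)$, and letting $t \downarrow y$ gives $u(s) \le T_y(s)$. So $T_y \ge u$ on $[a,b]$. By (T1), $y$ belongs to no valley, so it is interior to a hill.
\end{proof}

The next lemma is the only place in which the crater property is used.

\begin{lemma}
\label{lem:sides}
Let $G \in M(u)$ and $H \in M(v)$, with $G \not\preceq H$. Then there are $a<y<b$ satisfying the hypotheses of Lemma~\ref{lem:spread} such that, if $K$ is the hill containing $y$, the interval $I := [a,b] \cup K$ has positive $G$-mass both strictly below $y$ and strictly above $y$.
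\end{lemma}

\begin{proof}
The function $D := C_G-C_H$ vanishes at $0$ and $1$ and is positive somewhere. Let $y$ be its largest maximiser. Then $y \in \supp(H)$, since otherwise $D$ would be convex near its maximiser $y$, hence constant near $y$. As $C_H(y) < C_G(y) \le C_0(y)$, there is a largest open interval $(a,b) \subseteq (0,1)$ around $y$ on which $C_H < C_0$. At $a$ and $b$ we have $C_H = C_0 \ge C_G$. So
\[
  D(a) \le 0, \qquad D(y) > 0, \qquad D(b) \le 0 ,
\]
and $T_y \ge u$ on $[a,b]$ by Lemma~\ref{lem:spread}. I show that $I$ has positive $G$-mass strictly below $y$. The other side is the mirror image.\footnote{Reflecting the state space by $\xi \mapsto 1-\xi$ preserves all hypotheses. Because $G$, $H$ and $F_0$ have the same mean, it simply reflects the functions $D$, $C_0-C_G$ and $C_0-C_H$.}

If $[a,y)$ has positive $G$-mass, we are done. If not, then $G = G(a-)$ on $[a,y)$. Since $\int_a^y (G-H) = D(y)-D(a) > 0$, it follows that $G(a-) > H(a)$. So there is an $s<a$ in $\supp(G)$ with $G(s) > H(a)$.

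Now $G>H$ on $[s,a]$, so $D$ is strictly increasing there. As $D(a) \le 0$, we obtain $C_G < C_H \le C_0$ on $[s,a)$. In particular $s>0$, and by continuity $C_G<C_0$ on $(a',a)$ for some $a'<s$. Lemma~\ref{lem:spread}, applied to $G \in M(u)$, shows that $T_s \ge u$ on $[s,a]$ and that $s$ is interior to a hill.

That hill must be $K$. Suppose otherwise, and fix a barrier in each inner valley (Lemma~\ref{lem:crater}). Let $m$ be the first of these to the right of $s$, and $m'$ the last to the left of $y$, so that $s < m \le m' < y$. By \eqref{eq:barrier},
\[
  T_s(m) < u(m) \quad \text{and} \quad T_y(m') < u(m') .
\]
Since $T_s \ge u$ on $[s,a]$ and $T_y \ge u$ on $[a,y]$, this requires $a<m$ and $m'<a$, which is impossible.

So $s$ is a point of $\supp(G)$ that lies below $y$ and in the interior of $K$. Hence $K \cap [0,y)$ has positive $G$-mass.
\end{proof}

Pooling this mass onto $y$ shows that the ranking can fail only if there are ties.

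\begin{lemma}
\label{lem:pool}
Let $G \in M(u)$ and $H \in M(v)$, with $G \not\preceq H$. Then
\begin{enumerate}[label=(\alph*)]
\item some member of $M(u)$ has a strictly smaller second moment than $G$, and
\item there are $s<y<t$ such that $u$ lies weakly below its chord over $[s,t]$ throughout $[s,t]$, while $v$ is weakly above its chord over $[s,t]$ at $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $a$, $y$, $b$, $K$ and $I$ from Lemma~\ref{lem:sides}. By Lemma~\ref{lem:spread}(b) and (T1), $T_y \ge u$ on $I$, strictly so on $K \setminus \{y\}$.

Restrict $G$ to $I \cap [0,y)$ and to $I \cap (y,1]$, and scale these two non-zero measures by factors in $(0,1]$ so that their sum $\mu$ has mean $y$. Obtain $G'$ from $G$ by replacing $\mu$ with an atom of equal mass at $y$. By Jensen's inequality, $G' \preceq G$, and $G'$ has a strictly smaller second moment. Since $\mu$ has mean $y$ and $T_y(y) = u(y)$,
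\[
  \int u \dd G' - \int u \dd G = \int (T_y-u) \dd \mu \ge 0 .
\]
As $G$ is optimal, equality holds. So $G' \in M(u)$, which proves (a).

Equality also means that $T_y=u$ $\mu$-a.e., and thus at some $s<y$ and some $t>y$ in $I$. Neither point belongs to $K$, so both belong to $[a,b]$. Then $T_y$ is the chord of $u$ over $[s,t]$, and $u$ lies weakly below it. The rest of (b) is Lemma~\ref{lem:spread}(a).
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm}]
Let $G_*$ minimise the second moment over the compact set $M(u)$. By Lemma~\ref{lem:pool}(a), $G_* \preceq H$ for every $H \in M(v)$.

It remains to find an $H^* \in M(v)$ such that $G \preceq H^*$ for every $G \in M(u)$. For $n \ge 1$, let $v_n(\xi) := v(\xi) + \xi^2/n$, and pick $H_n \in M(v_n)$. Whenever $u$ lies weakly below its chord on an interval, so does $v$, and so $v_n$ lies strictly below its chord on the interior. Thus $v_n$ is coarsely more convex than $u$, and conclusion~(b) of Lemma~\ref{lem:pool} cannot hold for $v_n$. Hence $G \preceq H_n$ for every $G \in M(u)$ and every $n$.

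Let $H^* \in \MPC(F_0)$ be the weak limit of a subsequence of $(H_n)$. Each $H_n$ is within $1/n$ of optimal for $v$, so $H^* \in M(v)$. And $\preceq$ is preserved by weak limits, so $G \preceq H^*$ for every $G \in M(u)$.
\end{proof}

\appendix

\section{Theorem~\ref{thm} with affine segments}

Nothing above depends on this appendix. CS (appendix~G) call $u$ \emph{weakly regular} if it satisfies the definition of regularity with affine pieces also permitted. For such $u$, their crater property demands that whenever $u$ is concave on $[x,\alpha]$, strictly convex on $[\alpha,\beta]$ and concave on $[\beta,w]$, where $x<\alpha<\beta<w$, the lines $T_x$ and $T_w$ cross at a point $(X,Y)$ with $\alpha \le X \le \beta$ and $Y \le u(X)$. By a separate and longer argument, they prove \eqref{eq:mcs} for weakly regular $u$ and $v$ and atomless priors with convex support (the first half of their Theorem~$2^\dag$). Two small changes to the proof above give this result, with no condition on the support.

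\begin{proposition}
Let $u$ be weakly regular and have the crater property, let $v$ be continuous and coarsely more convex than $u$, and let $F_0$ be atomless. Then \eqref{eq:mcs} holds.
\end{proposition}

\begin{proof}
Let hills now be the maximal proper intervals on which $u$ is concave, and valleys the maximal proper intervals on which it is strictly convex. On hills, (T1) and (T2) hold in weak form. Lemma~\ref{lem:spread} and the final tie-breaking argument are unaffected.

The first change is to the proof that $s$ lies in $K$ in Lemma~\ref{lem:sides}. There $0<a<1$ and $G(a) > H(a)$. If $C_G(a) = C_0(a)$, then the convex functions $C_G$ and $C_H$ would both touch the differentiable function $C_0$ from below at $a$, forcing $G(a) = F_0(a) = H(a)$. So $C_G(a) < C_0(a)$, and Lemma~\ref{lem:spread} gives $T_s \ge u$ on $[s,a+\varepsilon]$ for some $\varepsilon>0$.

As the barrier of an inner valley, take the point of $[\alpha,\beta]$ at which $T_\kappa$ and $T_\lambda$ cross. Suppose that $s \notin K$, and define $m \le m'$ as before. On the valley $[\alpha,\beta]$ containing $m$, the function $u-T_s$ is strictly convex, non-positive at $\alpha$, and non-negative at $m$. If $m>\alpha$, then its derivative at $m$ is positive. If $m=\alpha$, then $T_s(\alpha) = u(\alpha)$, so $T_s = T_\alpha$ by concavity. Either way, $u>T_s$ immediately to the right of $m$, so $a+\varepsilon \le m$. Symmetrically, $u>T_y$ immediately to the left of $m'$, so $m' \le a$. This contradicts $m \le m'$.

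The second change is in Lemma~\ref{lem:pool}, where $T_y$ need no longer strictly exceed $u$ on $K \setminus \{y\}$, so that the contact point $s$ may belong to $K$. But then $u=T_y$ on $[s,y]$ by concavity, so $s$ may be replaced by a point of $[a,y)$. The same goes for $t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Arieli et~al.(2023)]{ABSY}
Arieli, I., Babichenko, Y., Smorodinsky, R., \& Yamashita, T. (2023). Optimal persuasion via bi-pooling. \emph{Theoretical Economics, 18}(1), 15--36.

\bibitem[Beiglb\"ock and Juillet(2016)]{BJ}
Beiglb\"ock, M., \& Juillet, N. (2016). On a problem of optimal transport under marginal martingale constraints. \emph{Annals of Probability, 44}(1), 42--106.

\bibitem[Curello and Sinander(2026)]{CS}
Curello, G., \& Sinander, L. (2026). \emph{The comparative statics of persuasion.} arXiv:2204.07474, version of 27 November 2026 (first posted April 2022).

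\bibitem[Dizdar and Kov\'a\v{c}(2020)]{DizdarKovac}
Dizdar, D., \& Kov\'a\v{c}, E. (2020). A simple proof of strong duality in the linear persuasion problem. \emph{Games and Economic Behavior, 122,} 407--412.

\bibitem[Dworczak and Kolotilin(2024)]{DK}
Dworczak, P., \& Kolotilin, A. (2024). The persuasion duality. \emph{Theoretical Economics, 19}(4), 1701--1755.

\bibitem[Dworczak and Martini(2019)]{DM}
Dworczak, P., \& Martini, G. (2019). The simple economics of optimal persuasion. \emph{Journal of Political Economy, 127}(5), 1993--2048.

\bibitem[Gentzkow and Kamenica(2016)]{GK}
Gentzkow, M., \& Kamenica, E. (2016). A Rothschild--Stiglitz approach to Bayesian persuasion. \emph{American Economic Review: Papers \& Proceedings, 106}(5), 597--601.

\bibitem[Kamenica and Gentzkow(2011)]{KG}
Kamenica, E., \& Gentzkow, M. (2011). Bayesian persuasion. \emph{American Economic Review, 101}(6), 2590--2615.

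\bibitem[Kleiner et~al.(2021)]{KMS}
Kleiner, A., Moldovanu, B., \& Strack, P. (2021). Extreme points and majorization: Economic applications. \emph{Econometrica, 89}(4), 1557--1593.

\bibitem[Kolotilin(2018)]{Kolotilin}
Kolotilin, A. (2018). Optimal information disclosure: A linear programming approach. \emph{Theoretical Economics, 13}(2), 607--635.

\bibitem[Kolotilin et~al.(2022)]{KMZ}
Kolotilin, A., Mylovanov, T., \& Zapechelnyuk, A. (2022). Censorship as optimal persuasion. \emph{Theoretical Economics, 17}(2), 561--585.

\bibitem[Milgrom and Shannon(1994)]{MS}
Milgrom, P., \& Shannon, C. (1994). Monotone comparative statics. \emph{Econometrica, 62}(1), 157--180.

\bibitem[Shaked and Shanthikumar(2007)]{SS}
Shaked, M., \& Shanthikumar, J.~G. (2007). \emph{Stochastic orders.} Springer.

\bibitem[Topkis(1978)]{Topkis}
Topkis, D.~M. (1978). Minimizing a submodular function on a lattice. \emph{Operations Research, 26}(2), 305--321.

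\bibitem[Yoder(2022)]{Yoder}
Yoder, N. (2022). Designing incentives for heterogeneous researchers. \emph{Journal of Political Economy, 130}(8), 2018--2054.

\end{thebibliography}

\end{document}
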